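\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\XX}{\widetilde{\X}}
\newcommand{\YY}{\widetilde{\Y}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\BB}{\mathcal{B}_{\infty}}
\newcommand{\TT}{\mathbb{P}}
\newcommand{\lp}{\mathfrak{l}}
\newcommand{\rp}{\mathfrak{r}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\nc}{nc}
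\newcommand{\cona}{\textup{(Pt)}}
\newcommand{\conb}{\textup{(Pt2)}}
\newcommand{\conbp}{\textup{(Pt2$'$)}}
\newcommand{\conc}{\textup{(Pt3)}}

\begin{document}

\title[Cotorsion pairs in type $A_\infty^\infty$: a short proof]{A short proof of the classification of cotorsion pairs in cluster categories of type $A_{\infty}^{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Zhou and Zhu classified the cotorsion pairs in a cluster category of type $A_\infty^\infty$ by $\tau$-compact Ptolemy diagrams of an infinite strip. We give a short proof of their theorem, including their criterion for $\tau$-compactness. From the geometric model we use only that extensions detect crossings and that the shift translates arcs. As an application, the same argument classifies cotorsion pairs in every triangulated category with such a model.
\end{abstract}

\maketitle

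\section{Introduction}

Torsion pairs in a triangulated category, in the sense of Iyama and Yoshino \cite{IY}, include both $t$-structures and cluster tilting subcategories. Up to a shift, they are the cotorsion pairs of Nakaoka \cite{N}. When the indecomposable objects are parameterized by arcs, one asks which sets of arcs form one half of such a pair. For cluster categories of type $A$, the answers are given by Ptolemy diagrams:
\begin{enumerate}
\item Ng \cite{Ng} treated type $A_\infty$, and Holm, J{\o}rgensen and Rubey \cite{HJR} treated type $A_n$.
\item Chang, Zhou and Zhu \cite{CZZ} treated the cluster category $\CC$ of type $A_\infty^\infty$, using Liu and Paquette's model \cite{LP} on an infinite strip $\BB$.
\item Gratz, Holm and J{\o}rgensen \cite{GHJ} treated the discrete cluster categories of Igusa and Todorov \cite{IT}, using conditions on convergent sequences of arcs in a disc. The strip corresponds to the case of two limit points.
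\end{enumerate}

The proofs in \cite{CZZ} and \cite{GHJ} have two substantial ingredients in common. One is the identity $\TT=\nc\nc\TT$ for the relevant Ptolemy diagrams, where $\nc\TT$ is the set of arcs crossing no arc of $\TT$. It is established by case analysis in \cite[Section~3.3]{CZZ} and \cite[Section~4]{GHJ}. The other is a rule for composing morphisms, imported from \cite{LP} and \cite{IT}, respectively. A further case analysis \cite[Section~3.2]{CZZ} gives the explicit criterion for $\tau$-compactness.

In this paper, we prove the equivalence of all five statements in the main theorem of \cite{CZZ} (Theorem~\ref{thm:main} below) without these ingredients. The identity $\TT=\nc\nc\TT$ becomes a corollary, and nothing is assumed about compositions, middle terms of triangles or dimensions of morphism spaces beyond their finiteness. Instead, we use two observations, each proved in a few lines.
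\begin{itemize}
\item In a Ptolemy diagram, the endpoints of an arc and of all the arcs crossing it are pairwise joined (Lemma~\ref{lem:clique}).
\item Extensions create no new endpoints, since ending at a point $z$ is the same as crossing the shortest arc around $z$ (Lemma~\ref{lem:end}).
\end{itemize}
Together they show that a Ptolemy diagram is closed under extensions. The first also settles the hard case of the compactness criterion, and the second yields the one factorization property that is needed.

Several of the ideas are known. Classifying torsion pairs by identifying the Ptolemy condition with closure under extensions is the approach of Coelho Sim\~oes and Pauksztello \cite[Section~7]{CP} for categories generated by a spherical object; see also Franchini \cite{F} for completions of discrete cluster categories. The first observation is a local form of the cliques of \cite{HJR}. For the Igusa--Todorov categories, the second is due to Gratz and Zvonareva \cite[Lemma~3.4]{GZ}. They prove it by induction from explicit triangles, and they remark that orthogonality can replace it in their application. What we contribute is the direct proofs of the two observations and the reduction of the whole theorem to them. Steps which follow \cite{CZZ} are indicated where they occur, and are proved in full.

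Section~2 states the two results that we quote. Section~3 contains the combinatorics of Ptolemy diagrams. The classification is proved in Section~4, and Section~5 gives two consequences.

\subsection*{Conventions}
Categories are linear over an algebraically closed field, Hom-finite and Krull--Schmidt. Subcategories are full and closed under isomorphisms, finite sums and summands, and $\add A$ is the smallest subcategory containing $A$. We write $\Ext^1(A,B)=\Hom(A,B[1])$. For classes of objects $\X,\Y$ in a triangulated category, $\X*\Y$ is the class of all $B$ admitting a triangle $A\to B\to C\to A[1]$ with $A\in\X$ and $C\in\Y$. The operation $*$ is associative by the octahedral axiom. Numbered references to \cite{CZZ} are to its arXiv version.

\section{Preliminaries}

\subsection{Cotorsion pairs and approximations}

A pair $(\X,\Y)$ of subcategories of a triangulated category $\D$ is a \emph{cotorsion pair} if $\Ext^1(\X,\Y)=0$ and $\D=\X*\Y[1]$. A \emph{left $\Y$-approximation} of an object $M$ is a morphism $M\to Y$ with $Y\in\Y$ through which every morphism from $M$ to an object of $\Y$ factors. If every object has one, $\Y$ is \emph{covariantly finite}. The following is the triangulated version of Wakamatsu's lemma, applied to $(\X,\Y[1])$.

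\begin{proposition}[Definition~2.2 and Proposition~2.3 in \cite{IY}]\label{prop:IY}
The pair $(\X,\Y)$ is a cotorsion pair if and only if $\Y$ is covariantly finite, $\Y*\Y\subseteq\Y$, and $\X=\{X\mid\Ext^1(X,\Y)=0\}$. In this case, also $\Y=\{Y\mid\Ext^1(\X,Y)=0\}$.
\end{proposition}

\subsection{The geometric model}

The strip $\BB=\mathbb{R}\times[0,1]$ has \emph{marked points} $\lp_i=(i,1)$ and $\rp_i=(-i,0)$ for $i\in\mathbb{Z}$. We give them the anticlockwise cyclic order
\[
\dots,\ \lp_1,\ \lp_0,\ \lp_{-1},\ \dots,\qquad\dots,\ \rp_1,\ \rp_0,\ \rp_{-1},\ \dots
\]
Put $\tau\lp_i=\lp_{i+1}$ and $\tau\rp_i=\rp_{i+1}$. Thus $\tau x$ is the \emph{immediate predecessor} of $x$. For distinct marked points $a,b$, the \emph{interval} $(a,b)$ is the linearly ordered set of marked points met strictly after $a$ and before $b$.

The unordered pair $[a,b]$ is an \emph{arc} if both $(a,b)$ and $(b,a)$ are nonempty, and an \emph{edge} otherwise. These two intervals are the \emph{sides} of the arc. Two arcs \emph{cross} if their endpoints are four distinct points which alternate in the cyclic order. So the arcs crossing an arc $u$ are exactly the pairs with one point on each side of $u$. An arc of the form $[\lp_i,\rp_j]$ is \emph{connecting}; every other arc has a finite side. We put $\tau[a,b]=[\tau a,\tau b]$.

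Let $Q$ be a quiver of type $A_\infty^\infty$ with no infinite path. Its cluster category $\CC$ is the orbit category of $D^b(\rep Q)$ under the composite of $[1]$ and the inverse Auslander--Reiten translation. It is a Hom-finite Krull--Schmidt triangulated category \cite{K,LP}. Apart from this, we use only the following.

\begin{proposition}[Theorem~5.3 and Corollary~5.4 in \cite{LP}]\label{prop:LP}
There is a bijection $u\mapsto M_u$ from the arcs to the isomorphism classes of indecomposable objects of $\CC$ such that $M_u[1]\cong M_{\tau u}$, and $\Ext^1(M_u,M_v)\neq0$ if and only if $u$ crosses $v$.
\end{proposition}

In particular,
\begin{equation}\label{eq:hom}
\begin{aligned}
\Hom(M_u[-1],M_v)\neq0&\iff u\text{ crosses }v,\\
\Hom(M_u,M_v)\neq0&\iff\tau u\text{ crosses }v.
\end{aligned}
\end{equation}
A subcategory $\X$ of $\CC$ is determined by the set of arcs $\XX=\{u\mid M_u\in\X\}$.

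\section{Ptolemy diagrams and compactness}

\subsection{Ptolemy diagrams}

Let $\TT$ be a set of arcs. We write $\TT_u$ for the set of arcs in $\TT$ crossing an arc $u$, and $\nc\TT$ for the set of arcs $u$ with $\TT_u=\emptyset$. For a marked point $x$, put $N(x)=\{y\mid[x,y]\in\TT\}$. The following conditions are those of \cite{CZZ}, with \conb\ and \conbp\ written in contrapositive form.
\begin{itemize}
\item[\cona] If $[x,y],[x',y']\in\TT$ cross, then every arc with both endpoints in $\{x,y,x',y'\}$ belongs to $\TT$.
\item[\conb] For every marked point $x$: if $\lp_i\in N(x)$ for infinitely many $i>0$, then $\rp_j\in N(x)$ for infinitely many $j<0$; and likewise with $\lp$ and $\rp$ interchanged.
\item[\conbp] For every marked point $x$: if $\lp_i\in N(x)$ for infinitely many $i<0$, then $\rp_j\in N(x)$ for infinitely many $j>0$; and likewise with $\lp$ and $\rp$ interchanged.
\item[\conc] There is a connecting arc in $\TT\cup\nc\TT$.
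\end{itemize}
A set satisfying \cona\ is a \emph{Ptolemy diagram}. The first lemma is standard.

\begin{lemma}\label{lem:nc}
Every set of the form $\nc\TT$ satisfies \cona.
\end{lemma}

\begin{proof}
Let $[x,y],[x',y']\in\nc\TT$ with $x,x',y,y'$ in cyclic order. After rotating the labels, it suffices to consider $[x,x']$. An arc crossing it joins $(x,x')$ to $(x',x)=(x',y')\cup(y,x)$. Hence it crosses $[x',y']$ or $[x,y]$, and is not in $\TT$.
\end{proof}

\begin{lemma}\label{lem:clique}
Let $\TT$ be a Ptolemy diagram, let $c\in\TT$, and let $K$ be the set of endpoints of the arcs in $\TT_c\cup\{c\}$. Then every arc $[x,x']$ with $x,x'\in K$ belongs to $\TT$.
\end{lemma}

\begin{proof}
If $x$ or $x'$ is an endpoint of $c$, then either $[x,x']=c$ or \cona\ applies directly. Otherwise choose $[x',y]\in\TT_c$. We may assume $y\neq x$. Since $c$ crosses $[x',y]$, one endpoint $e$ of $c$ lies on the side of $[x',y]$ not containing $x$. Then $[x,e]$ is an arc crossing $[x',y]$, and it is in $\TT$ by the first case. Now \cona\ gives $[x,x']\in\TT$.
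\end{proof}

\subsection{Compactness in terms of a partial order}

Let $v=[x,y]$ and $w=[x',y']$ be crossing arcs, labelled so that $x,x',y,y'$ are in cyclic order. The \emph{middle terms from $v$ to $w$} are the arcs or edges $[x,y']$ and $[x',y]$. (In the notation of \cite{CZZ}, these are the $m$ with $v<_p m<_q w$ for some $p,q$, where $[p,s]<_p[p,t]$ means that $p,s,t$ are in cyclic order.)

\begin{definition}[Definitions~3.3 and~3.5 in \cite{CZZ}]\label{def:compact}
Let $\Sigma\subseteq\Omega$ be sets of arcs. Then $\Sigma$ is a \emph{$\tau$-basis} of $\Omega$ if for each $w\in\Omega$ there is $v\in\Sigma$ with the following property.
\begin{itemize}
\item[(B)] The arc $\tau v$ crosses $w$; and if $v$ crosses $w$, both middle terms from $v$ to $w$ lie in $\Omega$.
\end{itemize}
A \emph{$\tau^{-1}$-basis} is defined in the same way, using $\tau^{-1}v$ and the middle terms from $w$ to $v$. A set $\TT$ is \emph{$\tau^{\pm1}$-compact} if $\TT_u$ has a finite $\tau^{\pm1}$-basis for each arc $u$.
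\end{definition}

Fix an arc $u=[a,b]$, with sides $I=(a,b)$ and $J=(b,a)$. Cutting the cyclic order at $a$ gives a linear order $a<I<b<J$ on the marked points. Whenever two arcs $v,w$ cross $u$, we write
\begin{equation}\label{eq:coord}
v=[x,y],\qquad w=[x',y']\qquad\text{with }x,x'\in I\text{ and }y,y'\in J,
\end{equation}
and define
\[
v\leq_u w\iff x\leq x'\text{ and }y\leq y'.
\]
See Figure~\ref{fig:order}. This is the product order on $I\times J$, and it does not change when $a$ and $b$ are interchanged. A subset $\Sigma$ of a partially ordered set $\Omega$ is \emph{coinitial} if every element of $\Omega$ is greater than or equal to an element of $\Sigma$. We always order $\TT_u$ by $\leq_u$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.8]
\draw[very thick] (-5.5,0)--(6.5,0);
\draw[very thick] (-5.5,3)--(6.5,3);
\draw[->] (-3.8,3.35)--(-5,3.35);
\draw[->] (5,-.35)--(6.2,-.35);
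\draw[thick] (0,3)--(0,0);
\draw (-2,3)--(4,0);
\draw (-3,0)--(5,3);
\draw[dashed] (-2,3).. controls (0,2.45) and (3,2.45)..(5,3);
\draw[dashed] (-3,0).. controls (-1,.55) and (2,.55)..(4,0);
\draw (0,3)node{$\bullet$}node[above]{$a$} (0,0)node{$\bullet$}node[below]{$b$}
(-2,3)node{$\bullet$}node[above]{$x$} (-3,0)node{$\bullet$}node[below]{$x'$}
(4,0)node{$\bullet$}node[below]{$y$} (5,3)node{$\bullet$}node[above]{$y'$};
\draw (-.3,1.55)node{$u$} (2.9,.9)node{$v$} (3.2,2)node{$w$}
(-4.7,1.5)node{$I$} (5.8,1.5)node{$J$};
\end{tikzpicture}
\caption{Arcs $v\leq_u w$ and the middle terms from $v$ to $w$}
\label{fig:order}
\end{figure}

\begin{lemma}\label{lem:dich}
In the notation \eqref{eq:coord}, the arc $\tau v$ crosses $w$ if and only if either $v\leq_u w$ or
\begin{equation}\label{eq:bad}
x'<\tau x<x<y'<\tau y<y.
\end{equation}
\end{lemma}

\begin{proof}
Both $\tau x$ and $x'$ precede both $\tau y$ and $y'$. So the endpoints alternate if and only if $\tau x<x'<\tau y<y'$ or $x'<\tau x<y'<\tau y$. These are the two stated alternatives.
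\end{proof}

\begin{lemma}\label{lem:basis}
A Ptolemy diagram $\TT$ is $\tau$-compact if and only if every $\TT_u$ has a finite coinitial subset.
\end{lemma}

\begin{proof}
It suffices to show that, for $v,w\in\Omega=\TT_u$, property (B) is equivalent to $v\leq_u w$. If $v\leq_u w$, then $\tau v$ crosses $w$. If moreover $v$ crosses $w$, then $x<x'<y<y'$, and the middle terms $[x,y']$ and $[x',y]$ cross $u$ and lie in $\TT$ by \cona. If $v\not\leq_u w$ but $\tau v$ crosses $w$, then \eqref{eq:bad} holds. So $v$ crosses $w$, and the middle terms from $v$ to $w$ are $[x,x']$ and $[y,y']$, which do not cross $u$.
\end{proof}

\subsection{The criterion for compactness}

The next lemma plays the role of \cite[Lemma~3.9]{CZZ}.

\begin{lemma}\label{lem:first}
If $\TT$ satisfies \conb, then every nonempty set of the form $N(x)\cap(a,b)$ has a first element.
\end{lemma}

\begin{proof}
The two ends of the strip cut $(a,b)$ into at most three consecutive pieces, each on one boundary line. Take the first piece meeting $N(x)$; by symmetry, say it consists of points $\lp_i$. If the claim fails, this piece contains points $\lp_i\in N(x)$ with $i$ arbitrarily large. Since $(a,b)$ does have a first element, there is a preceding piece, and it contains all $\rp_j$ with $j\ll0$. None of these is in $N(x)$, contrary to \conb.
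\end{proof}

\begin{proposition}\label{prop:crit}
Let $\TT$ be a Ptolemy diagram.
\begin{enumerate}
\item If $\TT$ is $\tau$-compact, then it satisfies \conb.
\item If $\TT$ satisfies \conb\ and \conc, then it is $\tau$-compact.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:basis} throughout. The test arc in (1) and the first step of (2) are as in \cite[Section~3.2]{CZZ}.

(1) Suppose that \conb\ fails at $x$. By symmetry, say $N(x)$ contains infinitely many $\lp_i$ with $i>0$, but only finitely many $\rp_j$ with $j<0$. Choose $q$ such that $\rp_j\notin N(x)\cup\{x\}$ for all $j\leq q$, and let $u=[\tau x,\rp_q]$. The side $J=(\rp_q,\tau x)$ begins with the $\rp_j$ for $j<q$ and continues with the $\lp_i$ for $i\gg0$. So $N(x)\cap J$ is nonempty and has no first element. The other side of $u$ begins with $x$, so any arc below an arc $[x,y]\in\TT_u$ also ends at $x$. Hence $\TT_u$ has no finite coinitial subset.

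(2) Let $u$ be an arc. By Lemma~\ref{lem:first}, the arcs of $\TT_u$ ending at a given point, if there are any, have a least element. So for each finite set $F$ of marked points, the arcs of $\TT_u$ with an endpoint in $F$ have a finite coinitial subset. If $u$ is not connecting, we take $F$ to be its finite side and are done.

Let $u$ be connecting, and take a connecting arc $c\in\TT\cup\nc\TT$. Choose $n$ such that $F=\{\lp_i,\rp_i\mid -n\leq i\leq n\}$ contains the endpoints of $u$ and $c$. The points outside $F$ form two intervals $I'=(\lp_{-n},\rp_n)$ and $J'=(\rp_{-n},\lp_n)$, which lie on opposite sides of both $u$ and $c$. It remains to treat the set $\Omega$ of arcs in $\TT$ joining $I'$ to $J'$, regarded as a subset of $I'\times J'$.

We may assume that $\Omega$ contains an arc $[x_0,y_0]$. As $\Omega\subseteq\TT_c$, we then have $c\notin\nc\TT$, so $c\in\TT$. By Lemma~\ref{lem:clique}, if $[x,y],[x',y']\in\Omega$ then $[x,y']\in\Omega$. Therefore
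\[
\Omega=\bigl(N(y_0)\cap I'\bigr)\times\bigl(N(x_0)\cap J'\bigr),
\]
and this has a least element by Lemma~\ref{lem:first}.
\end{proof}

\section{Classification of cotorsion pairs}

\subsection{Extensions}

The \emph{arcs of} an object $A\in\CC$ are the arcs of its indecomposable summands. Let $E(A)$ be the set of their endpoints.

\begin{lemma}\label{lem:end}
Let $A\to B\to C\to A[1]$ be a triangle. An arc which crosses an arc of $B$ crosses an arc of $A\oplus C$. In particular, $E(B)\subseteq E(A)\cup E(C)$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:LP} and the exact sequence
\[
\Ext^1(M_u,A)\to\Ext^1(M_u,B)\to\Ext^1(M_u,C).
\]
For the second, take $u=[\tau z,\tau^{-1}z]$, which crosses exactly the arcs ending at $z$.
\end{proof}

\begin{proposition}\label{prop:ext}
If $\Y$ is a subcategory such that $\YY$ is a Ptolemy diagram, then $\Y*\Y\subseteq\Y$.
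\end{proposition}

\begin{proof}
A direct sum is an iterated extension of its summands, and $*$ is associative. So it suffices to show that $B\in\Y$ for every triangle $A\to B\to M_c\to A[1]$ with $A\in\Y$ and $c\in\YY$. Write $A=A'\oplus A''$, where all arcs of $A'$ and no arcs of $A''$ cross $c$. Since $\Hom(M_c,A''[1])=0$, we have $B\cong B'\oplus A''$ for a triangle $A'\to B'\to M_c\to A'[1]$. By Lemma~\ref{lem:end}, every point of $E(B')$ is an endpoint of an arc in $\YY_c\cup\{c\}$. Hence $B'\in\Y$ by Lemma~\ref{lem:clique}.
\end{proof}

\subsection{Approximations}

Factorization rules like the next one are known from the constructions of the categories; see \cite[Lemma~4.2]{CZZ} and \cite[Lemma~2.4.2]{IT}. Here we deduce it from Lemma~\ref{lem:end}.

\begin{lemma}\label{lem:fac}
If $v$ and $w$ cross $u$ and $v\leq_u w$, then every morphism $M_u[-1]\to M_w$ factors through $M_v$.
\end{lemma}

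\begin{proof}
In the notation \eqref{eq:coord} we have $v\leq_u[x,y']\leq_u w$. Taking one step at a time, and using the symmetry between $I$ and $J$, we may assume that $v=[x,y]$ and $w=[x,y']$ with $y<y'$. By Lemma~\ref{lem:dich} and \eqref{eq:hom}, there is a triangle
\[
M_v\xrightarrow{\ g\ }M_w\xrightarrow{\ \alpha\ }C\xrightarrow{\ \beta\ }M_v[1]\qquad\text{with }g\neq0.
\]
It suffices to show that $\Hom(M_u[-1],C)=0$, that is, that no arc $c$ of $C$ crosses $u$.

Let $\iota\colon M_c\to C$ and $\pi\colon C\to M_c$ satisfy $\pi\iota=1$. If $\pi\alpha=0$, then $\pi$ factors through $\beta$. So $\beta\iota$ is a split monomorphism between indecomposable objects, hence invertible, and $g[1]\beta=0$ forces $g=0$. Thus $\pi\alpha\neq0$, and dually $\beta\iota\neq0$. It follows that $c$ crosses both $\tau w$ and $v$, so it ends neither at $\tau x$ nor at $x$. But $E(C)\subseteq\{x,y',\tau x,\tau y\}$ by Lemma~\ref{lem:end}. Hence $c=[\tau y,y']$, which has no endpoint in $I$ and so does not cross $u$.
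\end{proof}

The following is the argument of \cite[Lemma~4.3]{CZZ}, expressed in terms of $\leq_u$; compare also \cite[Section~3]{GHJ}.

\begin{proposition}\label{prop:app}
A subcategory $\Y$ is covariantly finite if and only if every $\YY_u$ has a finite coinitial subset.
\end{proposition}

\begin{proof}
Every object is a finite sum of objects $M_u[-1]$. So it suffices to show that $M=M_u[-1]$ has a left $\Y$-approximation if and only if $\YY_u$ has a finite coinitial subset. By \eqref{eq:hom}, $\YY_u$ consists of the $w\in\YY$ with $\Hom(M,M_w)\neq0$.

Let $\Sigma\subseteq\YY_u$ be finite and coinitial, and put $S=\bigoplus_{v\in\Sigma}M_v$. A basis of $\Hom(M,S)$ gives a left $(\add S)$-approximation $M\to S^d$. By Lemma~\ref{lem:fac}, it is a left $\Y$-approximation.

Conversely, let $M\to Y$ be a left $\Y$-approximation. We show that the arcs of $Y$ crossing $u$ are coinitial in $\YY_u$. For $w\in\YY_u$, some nonzero morphism $M\to M_w$ factors through $Y$. So there is a nonzero composite
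\[
M\to M_v\to M_w
\]
with $v$ an arc of $Y$. Then $v$ crosses $u$, and $\tau v$ crosses $w$. Suppose that $v\not\leq_u w$. By Lemma~\ref{lem:dich} we have $x'<\tau x<x<y'<\tau y$. Hence $m=[x,x']$ is an arc crossing $\tau v$, and $m\leq_{\tau v}[y',x']=w$. By Lemma~\ref{lem:fac}, every morphism from $M_v\cong M_{\tau v}[-1]$ to $M_w$ factors through $M_m$. But $m$ does not cross $u$, so $\Hom(M,M_m)=0$ and the composite vanishes. This contradiction shows that $v\leq_u w$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Theorem~4.4 in \cite{CZZ}]\label{thm:main}
For subcategories $\X$ and $\Y$ of $\CC$, the following are equivalent.
\begin{enumerate}
\item $(\X,\Y)$ is a cotorsion pair.
\item $\YY=\nc\XX$, and $\XX$ is a $\tau^{-1}$-compact Ptolemy diagram.
\item $\XX=\nc\YY$, and $\YY$ is a $\tau$-compact Ptolemy diagram.
\item $\YY=\nc\XX$, and $\XX$ satisfies \cona, \conbp\ and \conc.
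\item $\XX=\nc\YY$, and $\YY$ satisfies \cona, \conb\ and \conc.
\end{enumerate}
\end{theorem}

\begin{proof}
(5)$\Rightarrow$(3). This is Proposition~\ref{prop:crit}(2).

(3)$\Rightarrow$(1). The subcategory $\Y$ is closed under extensions by Proposition~\ref{prop:ext}, and covariantly finite by Lemma~\ref{lem:basis} and Proposition~\ref{prop:app}. The equality $\XX=\nc\YY$ says that $\X=\{X\mid\Ext^1(X,\Y)=0\}$. So Proposition~\ref{prop:IY} applies.

(1)$\Rightarrow$(5). By Proposition~\ref{prop:IY}, we have $\XX=\nc\YY$ and $\YY=\nc\XX$, and $\Y$ is covariantly finite. So $\YY$ is a Ptolemy diagram by Lemma~\ref{lem:nc}. It is $\tau$-compact by Proposition~\ref{prop:app} and Lemma~\ref{lem:basis}, and hence satisfies \conb\ by Proposition~\ref{prop:crit}(1). For \conc, take a triangle
\[
X\to M_{[\lp_0,\rp_0]}\to Y[1]\to X[1]\qquad\text{with }X\in\X\text{ and }Y\in\Y.
\]
For every $n>0$, the arc $[\lp_n,\rp_n]$ crosses $[\lp_0,\rp_0]$, so by Lemma~\ref{lem:end} it crosses one of the finitely many arcs of $X\oplus Y[1]$. An arc which is not connecting crosses only finitely many $[\lp_n,\rp_n]$. Hence $X$ or $Y$ has a connecting arc, and this arc lies in $\nc\YY\cup\YY$.

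It remains to treat (2) and (4). Let $\sigma$ be the reflection $\lp_i\mapsto\lp_{-i}$, $\rp_i\mapsto\rp_{-i}$. It reverses the cyclic order, preserves crossings and satisfies $\sigma\tau=\tau^{-1}\sigma$. So $\CC^{\mathrm{op}}$, with shift $[-1]$ and the bijection $u\mapsto M_{\sigma u}$, has the properties in Proposition~\ref{prop:LP}, and everything above applies to it. Statement (1) holds if and only if $(\Y,\X)$ is a cotorsion pair in $\CC^{\mathrm{op}}$. It is therefore equivalent to each of (3) and (5) with $(\sigma\YY,\sigma\XX)$ in place of $(\XX,\YY)$. These are (2) and (4), because $\sigma$ preserves \cona\ and \conc, interchanges \conb\ with \conbp, and interchanges $\tau$-bases with $\tau^{-1}$-bases.
\end{proof}

\section{Applications}

\subsection{Ptolemy diagrams of the strip}

The two combinatorial results on which the original proof rests now follow from the theorem.

\begin{corollary}[Theorem~3.6 and Proposition~3.15 in \cite{CZZ}]
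For a Ptolemy diagram $\TT$ of $\BB$, being $\tau$-compact is equivalent to \conb\ together with \conc, and it implies $\TT=\nc\nc\TT$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:IY} with $\YY=\TT$ and $\XX=\nc\TT$.
\end{proof}

\subsection{Other cluster categories of type \texorpdfstring{$A$}{A}}

Let $Z$ be a cyclically ordered set with at least four elements, in which every element $x$ has an immediate predecessor $\tau x$ and an immediate successor. Arcs, crossings, Ptolemy diagrams and the orders $\leq_u$ are defined as before.

\begin{theorem}\label{thm:general}
Let $\D$ be a triangulated category whose indecomposable objects are parameterized by the arcs of $Z$ as in Proposition~\ref{prop:LP}. A pair $(\X,\Y)$ of subcategories is a cotorsion pair if and only if $\XX=\nc\YY$, the set $\YY$ is a Ptolemy diagram, and every $\YY_u$ has a finite coinitial subset.
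\end{theorem}

\begin{proof}
The proofs of Lemmas~\ref{lem:nc}, \ref{lem:clique}, \ref{lem:dich}, \ref{lem:end} and~\ref{lem:fac}, and of Propositions~\ref{prop:ext} and~\ref{prop:app}, use nothing about the marked points beyond the assumptions on $Z$. Combine Lemma~\ref{lem:nc} and these two propositions with Proposition~\ref{prop:IY}.
\end{proof}

For finite $Z$ the last condition is automatic, and we obtain the correspondence between torsion pairs and Ptolemy diagrams in type $A_n$ \cite{HJR}. The theorem also applies to the cluster category of type $A_\infty$ \cite{HJ} and to the Igusa--Todorov categories. There it gives the classifications of \cite{Ng} and \cite{GHJ} in another form, with finite coinitial subsets in place of their conditions on fountains and on convergent sequences.

\end{document}
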